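\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\hE}{\widehat E}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Perfectness of elementary subgroups:\\ fibrewise isotropy and rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $R$. A parabolic subgroup $P$ of $G$ is {\it strictly proper} if, in every geometric fibre, its image in each simple factor of the adjoint group is proper. Petrov and Stavrova~\cite{PS} studied the subgroup $E_P(R)\le G(R)$ generated by the points of the unipotent radicals of $P$ and of an opposite subgroup. Luzgarev and Stavrova~\cite[Theorem 1]{LS} proved that $E_P(R)$ is perfect if, for every maximal ideal $M$, the group $G_{R_M}$ has isotropic rank $\ge 2$, and $R/M\ne\FF_2$ when a component of type $B_2$ or $G_2$ is present. They left rank $1$ as a separate question. Voronetsky~\cite[Theorems 2--4]{V} then constructed a normal and perfect elementary subgroup without a global parabolic subgroup. His theorem, like the subsequent work~\cite{V2,V3}, still requires rank $\ge2$ over all the rings $R_M$.

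We replace this requirement by a condition on the residue fields, and we allow rank $1$ along a closed subscheme that is, for example, semilocal. We also determine exactly which local conditions imply perfectness.

Over a field or a local ring, the {\it isotropic rank} of $G$ is the least rank of an irreducible component of its relative root system; it is $0$ if $G$ has no strictly proper parabolic subgroup. The {\it fibres} of $G$ are the groups $G_{k(\fp)}$, $\fp\in\Spec R$. We call a reductive group over a field $k$ {\it small} if the associated simply connected group has one of the direct factors
$$
\SL_2\quad(k=\FF_2\text{ or }\FF_3),\qquad\qquad \SU_3,\ \Sp_4,\ G_2\quad(k=\FF_2).
$$
These are the familiar exceptions to the simplicity theorem of Tits~\cite{Tits}. A ring is an {\it LG-ring} if every polynomial over it, in any number of variables, whose values generate the unit ideal takes an invertible value. Examples are the semilocal rings, the zero-dimensional rings, and the ring of all algebraic integers~\cite{EG,GN}.

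\begin{thm}\label{th:main}
Let $G$ be a reductive group over a commutative ring $R$, with a strictly proper parabolic subgroup $P$. Suppose that there is an ideal $I\subseteq R$ such that $R/I$ is an LG-ring and $G_{k(\fp)}$ has isotropic rank $\ge2$ for every prime $\fp\not\supseteq I$. Then $E_P(R)$ is perfect if and only if no fibre of $G$ is small.
\end{thm}

For $I=0$ this answers the rank one question of~\cite{LS} over all LG-rings. For $I=R$ it says that, over any ring, perfectness follows from the condition
\begin{equation}\tag{F}\label{F}
\text{every fibre of $G$ has isotropic rank $\ge 2$ and is not small.}
\end{equation}
Under this condition no parabolic subgroup is needed, even Zariski locally.

\begin{thm}\label{th:E}
Let $G$ be a reductive group over $R$ satisfying~\eqref{F}. There is a morphism $\sigma\colon\Aff^d_R\to G$ with $\sigma(0)=1$ such that the groups $E(S)=\langle\sigma(S^d)\rangle$ have the following properties for all $R$-algebras $S$:

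{\rm(1)} $E(S)=E_P(S)$ for every strictly proper parabolic subgroup $P$ of $G_S$;

{\rm(2)} $E(S)$ is perfect;

{\rm(3)} $E(S)$ is normal in $G(S)$.

\noindent
Moreover, $E$ contains every subgroup functor that is generated by such a morphism and satisfies {\rm(1)} and {\rm(2)}. This determines $E$ uniquely.
\end{thm}

If all $G_{R_M}$ have rank $\ge2$, then $E$ is the group of~\cite{V}; see the remark in Section~\ref{sec:proofs}. But~\eqref{F} does not imply this. For instance, take
$$
R=\{p\in\ZZ[t]\mid p(0)=p(1)\},\quad K=\{(p,q)\in\ZZ[t]^2\mid p(0)=q(1),\ p(1)=q(0)\}.
$$
All fibres of the quasi-split group $\SU_3(K/R)$ are $\SL_3$, while its rank over the local rings along the node is $1$. The local rank can even be $0$. Indeed, the local ring of a normal complex surface may carry an Azumaya algebra $A$ of degree $\ge 3$ that is generically split and has no non-trivial idempotents (see~\cite[Remarque 1.11(b)]{Gr}), and then all fibres of $\SL_1(A)$ are split.

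It is classical that the elementary subgroup of $\SL_2$ can fail to be perfect for global reasons~\cite{Cohn}. Our last theorem shows that this happens for every group of rank $1$. Thus~\eqref{F} is the weakest sufficient condition that is Zariski local and stable under base change, and the assumption on $R/I$ in Theorem~\ref{th:main} cannot be omitted.

\begin{thm}\label{th:sharp}
Let $G$ be a reductive group over $R$ with a strictly proper parabolic subgroup $P$. Then~\eqref{F} holds if and only if $E_{P'}(S)$ is perfect for every $R$-algebra $S$ and every pair $(G',P')$ over $S$ that is Zariski locally isomorphic to $(G_S,P_S)$.
\end{thm}

Condition~\eqref{F} gives rank $\ge2$ locally in the Nisnevich topology, where the results of~\cite{PS,LS} apply. An identity over an \'etale neighbourhood descends only approximately, but the errors are central in a suitable quotient and disappear from commutators. This is an adaptation of Bak's localization--completion method~\cite{Bak}. We combine it with Quillen--Suslin dilation~\cite{Sus} and with generic elements as in~\cite{Step}. Generation by a single morphism, and the systematic use of arbitrarily high powers of ideals, are modelled on~\cite{V}. In rank $1$ we use the action of the Levi subgroup on the unipotent radical. This fails at the fibre $\SL_3$ over $\FF_2$, which needs an additional relation.

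\section{Polynomial families and localization}

In this section we introduce the properties of generating morphisms that will be patched, and verify them over henselian local rings.

We write $[a,b]=aba^{-1}b^{-1}$. For an affine $R$-group scheme $H$ and an ideal $\fa$ of an $R$-algebra $S$, put $H(\fa)=\ker(H(S)\to H(S/\fa))$. One has $[H(\fa),H(\fb)]\le H(\fa\fb)$. In such notation a principal ideal $zS$ is abbreviated to $z$.

A {\it family} over $R$ is an element $\sigma\in G(R[X])$, $X=(X_1,\dots,X_d)$, with $\sigma(0)=1$. Let $E_\sigma(\fa)\le G(\fa)$ be generated by all $\sigma(x)$ with $x_i\in\fa$. Denote its commutator subgroup by $D_\sigma(\fa)$ and its normal closure in $G(S)$ by $\hE_\sigma(\fa)$. The product $\sigma*\tau=\sigma(X)\tau(X')$ of two families in independent variables satisfies $E_{\sigma*\tau}(\fa)=\langle E_\sigma(\fa),E_\tau(\fa)\rangle$.

For a parabolic subgroup $P=P^+$ we fix an opposite $P^-$, and write $U^\pm$ for the unipotent radicals and $L=P^+\cap P^-$. The group $E_P(S)$ does not depend on this choice. As pointed schemes, $U^\pm$ are vector bundles~\cite[Exp.~XXVI, \S2]{SGA}. Hence
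$$
U^\pm(\fa+\fb)=U^\pm(\fa)\,U^\pm(\fb),
$$
and there are families $\sigma^\pm$ whose values on any ideal $\fa$ form the set $U^\pm(\fa)$. We put $\sigma_P=\sigma^+*\sigma^-$ and write $E_P,D_P,\hE_P$ for the associated groups.

Consider the following conditions. Each of them means that {\it there is $n\ge1$ such that the inclusion holds for all $R$-algebras $S$ and all $y,z\in S$}:
\begin{align*}
\sigma\preceq\tau:&\qquad E_\sigma(z^n)\le E_\tau(z);\\
\text{(Perf)}:&\qquad E_\sigma(z^n)\le D_\sigma(z);\\
\text{(Comm)}:&\qquad [G(y^n),E_\sigma(z^n)]\le E_\sigma(yz).
\end{align*}
A condition holds {\it over} an $R$-algebra $A$ if it holds after base change to $A$. We write $\sigma\sim\tau$ if $\sigma\preceq\tau\preceq\sigma$. Both (Perf) and (Comm) are invariant under $\sim$. A family satisfying both is called {\it admissible}. In that case $E_\sigma(S)$ is perfect and normal in $G(S)$, as one sees by taking $y=z=1$.

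We shall often use the following observation. If $C$ and $\Gamma$ are normal subgroups of a group and $a_i,b_i\in\Gamma$, then
\begin{equation}\label{eq:central}
a_i\equiv b_i \bmod C\quad(i=1,2)\qquad\Longrightarrow\qquad[a_1,a_2]\equiv[b_1,b_2]\bmod[C,\Gamma].
\end{equation}

\begin{lem}\label{lem:dil}
Let $A$ be an $R$-algebra, $\fa\subseteq A$ an ideal, and $f\in A$.

{\rm(1)} Let $H$ be an affine group scheme of finite presentation, and let $a\in H(A_f[X])$, $a(0)=1$. For large $k$, the element $a(f^kX)$ lifts to an element of $H(A[X])$ trivial at $0$.

{\rm(2)} If $a\in G(A[Z])$, $a(0)=1$, and the image of $a$ lies in $E_\sigma(Z\fa A_f[Z])$, then $a(f^kZ)\in E_\sigma(fZ\fa A[Z])$ for large $k$. The same holds with $D_\sigma$ in place of $E_\sigma$.
\end{lem}
\begin{proof}
Embed the group in an affine space with $1$ at the origin. Multiplying the variables by a high power of $f$ clears the denominators of a polynomial without constant term. It also annihilates such a polynomial over $A$ if that polynomial vanishes over $A_f$. For (1), apply these two facts to the coordinates of $a$ and to the equations of $H$. For (2), apply them to the arguments of $\sigma$ in an expression for $a$ and to the differences between the coordinates of the two sides.
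\end{proof}

The next lemma uses the deformation of $G$ to its Lie algebra.

\begin{lem}\label{lem:generic}
There are a finitely presented $R[T]$-algebra $B$, in which $T$ is not a zero divisor, and an element $\gamma\in G(TB)$ with the following property. For all $S$, $t\in S$ and $g\in G(tS)$, some $R$-homomorphism $B\to S$ sends $T$ to $t$ and $\gamma$ to $g$.
\end{lem}
\begin{proof}
Embed $G$ in $\Aff^r$ with $1$ at the origin and with ideal $\fb=(F_1,\dots,F_s)$. Put $\widetilde F_j=F_j(TW)/T$, $B=R[T,W_1,\dots,W_r]/(\widetilde F_1,\dots,\widetilde F_s)$, and $\gamma=TW$. Near any point of the unit section, $\fb$ is generated by some of the $F_j$ with independent differentials. Near a point above it with $T=0$, the corresponding $\widetilde F_j$ define $B$, and $\partial\widetilde F_j/\partial W_i=(\partial_iF_j)(TW)$. So $B$ is smooth over $R[T]$ along $T=0$, and $T$ is not a zero divisor.

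Since $G$ is smooth, $R[\Aff^r]/\fb^2\to R[G]$ has a section. This gives a polynomial map $\rho\colon\Aff^r\to\Aff^r$ that is the identity on $G$ and satisfies $F_j\circ\rho\in\fb^2$. Write $g=tw$, and let $w'$ be the value of the polynomial map $\rho(TW)/T$ at $(t,w)$. Then $tw'=g$. The polynomial $F_j(\rho(TW))/T$ lies in the ideal generated by the $F_i(TW)$, whence $\widetilde F_j(t,w')=0$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $\sigma,\tau$ be families over $R$, and let $f\in R$. The exponents below do not depend on the $R$-algebra $S$.

{\rm(1)} If $\sigma\preceq\tau$ over $R_f$, then $E_\sigma(w^n)\le E_\tau(w)$ for some $n$ and all $w\in fS$.

{\rm(2)} If $\sigma$ satisfies {\rm(Perf)} over $R_f$, then $E_\sigma(w^n)\le D_\sigma(w)$ for some $n$ and all $w\in fS$.

{\rm(3)} Suppose that for some $n$ one has $[g,\sigma(z^nx)]\in E_\sigma(yz)$ for all $y,z,x$ and $g\in G(y^n)$ over all $R_f$-algebras; this holds if $\sigma$ satisfies {\rm(Comm)} over $R_f$. Then for every $l$ there is $m\ge l$ such that
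$$
[G(y^m),\hE_\sigma(z^m)]\le E_\sigma((yz)^l)\qquad\text{whenever }y\in fS\text{ or }z\in fS.
$$
In particular, $\hE_\sigma(w^m)$ and $[G(w^m),\hE_\sigma(S)]$ lie in $E_\sigma(w^l)$ for $w\in fS$.
\end{lem}
\begin{proof}
For (1) and (2), apply Lemma~\ref{lem:dil}(2) to $\sigma(Z^nX)$.

For (3), let $A=B[Y,X,Z]/(Y^n-T)$ and $a=[\gamma,\sigma(Z^nX)]\in G(YZA)$. Over $A_f$ we have
$$
a=\prod_i\sigma(YZp_i/f^k)^{\pm1},\qquad p_i\in A^d.
$$
We claim that, for some $N$,
\begin{equation}\label{eq:gen}
[g,\sigma(z^Nx)]\in E_\sigma(yz)\qquad\text{if }g\in G(y^N),\text{ and }y\in fS\text{ or }z\in fS.
\end{equation}
For $z\in fS$, apply Lemma~\ref{lem:dil}(2) with $\fa=(Y)$ and specialize by Lemma~\ref{lem:generic}.

For $y\in fS$, pass to $A_1=A[Y_1]/(Y-f^{k+1}Y_1)$. The elements $a$ and $b=\prod_i\sigma(fY_1Zp_i)^{\pm1}$ of $G(Y_1A_1)$ coincide over $(A_1)_f=A_f$, where $Y_1$ is not a zero divisor. Hence their coordinates differ by elements $Y_1c_j$ with $f^rc_j=0$ for some $r$. So $a$ and $b$ have the same image under any homomorphism sending $Y_1$ into $f^rS$. If $y=fy'$ and $N\ge n(k+r+1)$, Lemma~\ref{lem:generic} provides such a homomorphism with $Y_1\mapsto f^ry'$ and $\gamma\mapsto g$. This proves~\eqref{eq:gen}.

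With $y=1$, formula~\eqref{eq:gen} gives $\hE_\sigma(w^N)\le E_\sigma(w)$ for $w\in fS$. Now put $m=lN^2$ and apply~\eqref{eq:gen} to $y^{lN},z^{lN}$. Modulo the normal subgroup $\hE_\sigma((yz)^{lN})\le E_\sigma((yz)^l)$, the normal subgroup $G(y^m)$ commutes with the generators of $E_\sigma(z^m)$, and hence with $\hE_\sigma(z^m)$.
\end{proof}

The case $f=1$ shows that (Comm) may be checked on generators. Thus each of our three conditions amounts to a single identity over a finitely presented algebra. Consequently, {\it if one of them holds over a filtered colimit of $R$-algebras, it holds over one of the terms}.

\begin{lem}\label{lem:cont}
Let $\sigma$ be admissible. There is $m$ such that $a(x)a(x')^{-1}\in E_\sigma(z)$ for all $a\in E_\sigma(R[X_1,\dots,X_r])$ and all $x,x'\in S^r$ with $x\equiv x'\bmod z^m$. In particular, a family $\tau$ that belongs to $E_\sigma(R[X])$ satisfies $\tau\preceq\sigma$.
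\end{lem}
\begin{proof}
By (Perf), $a$ is a product of commutators in $E_\sigma(R[X_1,\dots,X_r])$. By~\eqref{eq:central}, $a(x)\equiv a(x')$ modulo $[G(z^m),\hE_\sigma(S)]$. Apply Lemma~\ref{lem:loc}(3) with $f=1$.
\end{proof}

\begin{lem}\label{lem:hens}
Let $R$ be a henselian local ring, and let $G$ satisfy~\eqref{F}. Then $G$ has strictly proper parabolic subgroups $P$, and the families $\sigma_P$ are admissible and pairwise equivalent.
\end{lem}
\begin{proof}
The scheme of parabolic subgroups is smooth and $R$ is henselian. So $G$ has the same Tits index as its closed fibre, and has isotropic rank $\ge2$. Let $Q$ be a minimal parabolic subgroup, $\sigma=\sigma_Q$, $E=E_Q$, and let $X_\alpha(v)$, $v\in V_\alpha\otimes S$, be the relative root elements of~\cite{PS}. We use the following known facts.

(i) The group $E(z)$ is generated by the $X_\alpha(zv)$. For non-collinear $\alpha,\beta$, the commutator $[X_\alpha(u),X_\beta(v)]$ is a product of elements $X_{i\alpha+j\beta}(N_{ij}(u,v))$, $i,j>0$, with $N_{ij}$ polynomial of bidegree $(i,j)$ \cite[Lemmas 6, 9]{PS}.

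(ii) Let $E^\alpha(z)$ be generated by the $X_\beta(zv)$ with $\beta$ not collinear to $\alpha$. There is $e$ such that $E(z^e)\le E^\alpha(z)$ for all $\alpha,S,z$ \cite[Lemma 11]{PS}.

(iii) If $P^\pm\ge Q^\pm$ are strictly proper, then $\sigma_P\sim\sigma_Q$ \cite[Lemma 4]{LS}.

(iv) If the absolute root system is irreducible and the closed fibre is not small, then $\sigma_Q$ satisfies (Perf) \cite[Lemma 5]{LS}.

The simply connected group associated with $G$ has the same unipotent radicals. It is a product of Weil restrictions of groups with irreducible root systems over finite \'etale local $R$-algebras~\cite[Exp.~XXIV, 5.10]{SGA}. So (iv) gives (Perf) in general.

Next we show that
\begin{equation}\label{eq:norm}
\hE(z^n)\le E(z)\qquad\text{for some $n$ and all $S,z$}.
\end{equation}
By (i), $X_\alpha(v)$ normalizes $E^\alpha(z)$, so by (ii) it conjugates $E(z^e)$ into $E(z)$. Also $L(S)$ normalizes $E(z)$. Over a local ring one has $G=U^+U^-LU^+$ on points~\cite[Exp.~XXVI, 5.1, 5.2]{SGA}. Hence the generic element $g\in G(R[G])$ satisfies $g\sigma g^{-1}\preceq\sigma$ over $R[G]_{s_i}$, for finitely many $s_i$ generating the unit ideal. By Lemma~\ref{lem:loc}(1), $g$ conjugates each $E((s_iz)^n)$ into $E(z)$ for some $n$. These groups together generate $E(z^n)$, which proves~\eqref{eq:norm}.

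By (i) and (ii), $[E(y),E(z^e)]\le\hE(yz)$. Moreover, $[L(y),U^\pm(z)]\le U^\pm(yz)$. Let $g\in G(y^nS)$. For some $s\in1+yS$, the element $g$ lies in the big cell over $S_s$, and thus in $U^-(y^n)L(y^n)U^+(y^n)$. Over $S_s[X,Z]$ we obtain
$$
[g,\sigma(Z^{en}X)]\in\hE((yZ)^n)\le E(yZ).
$$
By Lemma~\ref{lem:dil}(2), $g$ commutes with $E((s^kz)^{en})$ modulo $\hE(yz)$ for some $k$. It trivially does so with $E(yz)$. Since $s$ and $y$ are comaximal, we get $[G(y^n),E(z^{en})]\le\hE(yz)$. Together with~\eqref{eq:norm}, this is (Comm).

Finally, pairs of opposite minimal parabolic subgroups are conjugate under $G(R)$ \cite[Exp.~XXVI, 1.8, 5.7]{SGA}. Their families are equivalent by~\eqref{eq:norm}, and (iii) completes the proof.
\end{proof}

\section{Patching in the Nisnevich topology}

In this section we construct an admissible family for any group satisfying~\eqref{F}.

A {\it patching triple} $(R,R',f)$ consists of an \'etale $R$-algebra $R'$ and an element $f\in R$ such that $R/f\to R'/f$ is an isomorphism. For an $R$-algebra $S$ put $S'=S\otimes_RR'$. Then $S/f^N=S'/f^N$ for all $N$, the map $S\to S'\times S_f$ is faithfully flat, and
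$$
G(S)=G(S')\times_{G(S'_f)}G(S_f).
$$
The following is a form of the standard Nisnevich induction; compare~\cite[\S2]{AHW}.

\begin{lem}\label{lem:ind}
Let $\cC$ be a class of $R$-algebras with the following properties:

{\rm(a)} it contains the zero ring and the henselizations of all $R_\fp$;

{\rm(b)} an algebra over a member of $\cC$ is in $\cC$, and if a filtered colimit is in $\cC$, so is one of its terms;

{\rm(c)} if $(A,A',f)$ is a patching triple and $A',A_f\in\cC$, then $A\in\cC$.

\noindent
Then $R\in\cC$. It suffices to check {\rm(c)} in two cases: when $A'=A_h$ with $fA+hA=A$, and when $A$ is local and $A_h\in\cC$ for all $h$ in its maximal ideal.
\end{lem}
\begin{proof}
The first case of (c), applied to $A=R_{f+h}$, shows that $\fa=\{f\mid R_f\in\cC\}$ is an ideal. Suppose that $\fa\ne R$. Let $\fp$ be a minimal prime over $\fa$, and put $A=R_\fp$. Then $A_h\in\cC$ for all $h\in\fp A$.

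By (a) and (b), $\cC$ contains a standard \'etale neighbourhood $A'=(A[x]/(q))_b$ of the closed point. We may assume that its marked point is $x=0$. Write $q=f+xq_1(x)$, so that $f\in\fp A$ and $q_1(0),b(0)\in A^*$. After also inverting $q_1$, we have $A'/f=A/f$. The second case of (c) gives $A\in\cC$. By (b), $R_s\in\cC$ for some $s\notin\fp$, a contradiction.
\end{proof}

In the next three lemmas $(R,R',f)$ is a patching triple. We use the following {\it approximation}: for every $N$,
\begin{equation}\label{eq:approx}
a\in G(zS),\quad a\in E_\sigma(zS')\text{ over }S'\qquad\Longrightarrow\qquad a\in E_\sigma(zS)\,G(f^NzS),
\end{equation}
and likewise with $D_\sigma$ in place of $E_\sigma$. Indeed, in an expression for $a$ replace each argument $zx'$ by $zx$, where $x\in S^d$ and $x\equiv x'\bmod f^N$. The resulting element is congruent to $a$ modulo $f^Nz$ over both $S'$ and $S_f$, hence over $S$.

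\begin{lem}\label{lem:compare}
Let $\sigma,\tau$ be families over $R$ that satisfy {\rm(Comm)} over $R_f$. Suppose that $\sigma\preceq\tau$ over $R_f$ and over $R'$. Then $D_\sigma(z^n)\le E_\tau(z)$ for some $n$ and all $S,z$. In particular, if $\sigma$ satisfies {\rm(Perf)} over $R$, then $\sigma\preceq\tau$ over $R$.
\end{lem}
\begin{proof}
Put $\Gamma=\hE_\sigma(S)\hE_\tau(S)$. By Lemma~\ref{lem:loc}(1),(3), there is $m$ such that $C=G((fz)^m)$ satisfies $[C,\Gamma]\le E_\tau(z)$. By~\eqref{eq:approx}, $E_\sigma(z^n)\le E_\tau(z^m)C$ for some $n\ge m$. Apply~\eqref{eq:central}.
\end{proof}

\begin{lem}\label{lem:comm}
If $\sigma$ satisfies {\rm(Perf)} over $R$, and {\rm(Comm)} over $R_f$ and $R'$, then it is admissible.
\end{lem}
\begin{proof}
Fix $l$. Choose $m\ge l$ so that the normal subgroup $C_0=[G((fyz)^m),\hE_\sigma(S)]$ lies in $E_\sigma((yz)^l)$. Choose $n\ge m$ so that $[G(y^n),E_\sigma(z^n)]\le E_\sigma((yz)^m)$ over $R'$. Let $g\in G(y^n)$ and $a_1,a_2\in E_\sigma(z^n)$. Applying~\eqref{eq:approx} to $[g,a_i]$, we find $e_i\in E_\sigma((yz)^m)$ with $ga_ig^{-1}\equiv e_ia_i$ modulo $G((fyz)^m)$. By~\eqref{eq:central},
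$$
g[a_1,a_2]g^{-1}\in[e_1a_1,e_2a_2]\,C_0.
$$
For $y=1$ and $l=1$ this shows that all conjugates of $D_\sigma(z^n)$ lie in $E_\sigma(z)$. By (Perf), there is therefore $l_0$ with $\hE_\sigma(z^{l_0})\le E_\sigma(z)$ for all $S,z$. For arbitrary $y$ and $l=l_0$, the same formula shows that $g$ commutes with $D_\sigma(z^n)$ modulo $\hE_\sigma((yz)^{l_0})\le E_\sigma(yz)$. Another application of (Perf) gives (Comm).
\end{proof}

\begin{lem}\label{lem:glue}
Let $\sigma_1$ and $\sigma_2$ be admissible families over $R_f$ and $R'$ respectively, equivalent over $R'_f$. Then there is an admissible family over $R$ that is equivalent to $\sigma_1$ over $R_f$ and to $\sigma_2$ over $R'$.
\end{lem}
\begin{proof}
Replacing $\sigma_1(X)$ by $\sigma_1(f^kX)$ does not change its class over $R_f$. By Lemmas~\ref{lem:dil}(1) and~\ref{lem:loc}(1), we may thus assume that $\sigma_1$ is defined over $R$ and that $\sigma_1\preceq\sigma_2$ over $R'$.

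We first construct a family $\tau$ over $R$ in the two required classes. Let $A=R[X,Z]$, and let $m$ be the exponent of Lemma~\ref{lem:cont} for $\sigma_1$ over $R_f$. Over $A'_f$ we can write $\sigma_2(Z^nX)=\omega(Z^mp)$, where $\omega(x_1,\dots,x_r)=\prod_i\sigma_1(x_i)^{\pm1}$ and $p$ is a tuple in $A'_f$. For a variable $T$ and a tuple of variables $W$, Lemma~\ref{lem:cont} gives
$$
\omega\bigl(Z^m(p+T^mW)\bigr)\,\omega(Z^mp)^{-1}\in E_{\sigma_1}(ZT\,A'_f[T,W]).
$$
For $T=f^k$ with $k$ large, this element comes from $E_{\sigma_1}(ZA'[W])$. The images of $A_f$ and $f^{km}A'$ add up to $A'_f$. So we can specialize $W$ in $A'$ in such a way that $p+f^{km}W$ comes from a tuple $q$ in $A_f$. We obtain $e\in E_{\sigma_1}(ZA')$ such that
$$
\omega(Z^mq)\in E_{\sigma_1}(ZA_f)\qquad\text{and}\qquad e\,\sigma_2(Z^nX)\in G(A')
$$
agree over $A'_f$. They glue to a family $\beta(X,Z)$ over $R$. Put $\tau=\sigma_1*\beta$. The two displayed expressions for $\beta$ show that $\tau\sim\sigma_1$ over $R_f$ and $\tau\sim\sigma_2$ over $R'$.

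Now we correct $\tau$ to obtain (Perf). By Lemma~\ref{lem:loc}, choose $k$ and then $m$ so that
$$
E_\tau(w^k)\le D_\tau(w),\qquad[G(w^m),\hE_\tau(S)]\le E_\tau(w^{k^2})\qquad(w\in fS).
$$
By (Perf) over $R'$ and~\eqref{eq:approx}, there are $n$ and $\delta\in D_\tau(Z^mR[X,Z])$ such that $\tau(Z^nX)\equiv\delta\bmod(fZ)^m$. Regard $\delta$ as a family in the variables $X,Z$, and put $\sigma=\tau(f^kX)*\delta$. Then
\begin{equation}\label{eq:two}
E_\sigma(z^k)\le D_\tau(z),\qquad D_\tau(z^{n+1})\le D_\sigma(z).
\end{equation}
The first inclusion holds by the choice of $k$ and $\delta$. For the second, note that $E_\tau(z^{n+1})\le E_\delta(z)G((fz)^m)$ and
$$
[G((fz)^m),\hE_\tau(S)]\le E_\tau((f^kz)^k)\le D_\tau(f^kz)\le D_\sigma(z),
$$
and apply~\eqref{eq:central}. By~\eqref{eq:two}, $\sigma$ satisfies (Perf) over $R$. Also $\sigma\sim\tau$ wherever $\tau$ satisfies (Perf), in particular over $R_f$ and $R'$. By Lemma~\ref{lem:comm}, $\sigma$ is admissible.
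\end{proof}

\begin{lem}\label{lem:exist}
Let $G$ satisfy~\eqref{F} over an arbitrary ring $R$. There is an admissible family $\sigma$ over $R$ such that, for every henselian local $R$-algebra $A$ and every strictly proper parabolic subgroup $P$ of $G_A$, one has $\sigma\sim\sigma_P$ over $A$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hens}, for each prime $\fp$ there is an \'etale $R$-algebra with a $k(\fp)$-point, over which $G$ has a strictly proper parabolic subgroup with an admissible family. This point extends to $(R/\fa)_s$ for some finitely generated $\fa\subseteq\fp$ and some $s\notin\fp$. Finitely many of the sets $\Spec(R/\fa)_s$ cover $\Spec R$, by compactness of the constructible topology. Taking a finite product, we obtain an \'etale $R$-algebra $R^\sharp$ and a strictly proper parabolic subgroup $Q$ over $R^\sharp$ with $\sigma_Q$ admissible. Every homomorphism from $R$ to a field, and hence to a henselian local ring, factors through $R^\sharp$.

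Call a family over an $R$-algebra $A$ {\it elementary} if it is admissible and equivalent to $\sigma_Q$ over $A\otimes_RR^\sharp$. Two elementary families over $A$ are equivalent over all henselizations of $A$. Hence they are equivalent over $A$, by Lemmas~\ref{lem:ind} and~\ref{lem:compare}.

Let $\cC$ be the class of algebras over which an elementary family exists. It satisfies (a) and (b) of Lemma~\ref{lem:ind}. In the situation of (c), elementary families over $A_f$ and $A'$ are equivalent over $A'_f$. Lemma~\ref{lem:glue} glues them to an admissible family over $A$, which is elementary by Lemma~\ref{lem:compare} applied over $A\otimes_RR^\sharp$. So there is an elementary family over $R$. It has the required property by Lemma~\ref{lem:hens}.
\end{proof}

\section{Parabolic subgroups of rank one}

In this section we prove perfectness when $\sigma_P$ is known to be admissible only outside a closed subscheme.

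\begin{lem}\label{lem:key}
Let $I=(f_1,\dots,f_r)$, and suppose that $\sigma_P$ is admissible over each $R_{f_i}$. For every $l$ there is $n\ge l$ such that, for all $R$-algebras $S$:

{\rm(1)} if $g\in G(S)$ reduces modulo $I^n$ to a point of $P^\pm$, then
$$
gU^\pm(S)g^{-1}\subseteq U^\pm(S)E_P(I^lS);
$$

{\rm(2)} $[G(I^nS),E_P(S)]\le E_P(I^lS)$.
\end{lem}
\begin{proof}
For any $m$, the group $U^\pm(I^{rm}S)$ lies in the product of the $U^\pm(f_i^m)$. Hence Lemma~\ref{lem:loc}(3) gives $\hE_P(I^{l'}S)\le E_P(I^lS)$ for some $l'$, and it suffices to prove both claims with $\hE_P(I^lS)$ on the right. By the same lemma, there is $m\ge l$ with $[G(f_i^m),\hE_P(z^m)]\le E_P(zI^lS)$ for all $i,S,z$. Put $n=rm$.

Let $g$ be as in (1), say for $P^+$. For some $s\in1+IS$ we have $g=vp$ over $S_s$, with $v\in U^-(I^nS_s)$ and $p\in P(S_s)$. The element $u=p\,\sigma^+(Z^mX)p^{-1}$ lies in $U^+(Z^mS_s[X,Z])$. By the choice of $m$,
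$$
u^{-1}\,g\,\sigma^+(Z^mX)g^{-1}=u^{-1}vuv^{-1}\in E_P(ZI^lS_s[X,Z]).
$$
Apply Lemma~\ref{lem:dil}(1) to $u$ in the variable $Z$, then apply Lemma~\ref{lem:dil}(2), and put $Z=1$. We find that the group $U^+(S)\hE_P(I^lS)$ contains $gU^+(s^N)g^{-1}$ for some $N$. It also contains $gU^+(I^lS)g^{-1}$, and $s^NS+I^lS=S$. This proves (1).

If $g\in G(I^nS)$ and $u\in U^\pm(S)$, write $gug^{-1}=u'e$ by (1). Then $u'\equiv u\bmod I^l$, so $[g,u]\in\hE_P(I^lS)$. This proves (2).
\end{proof}

For the rest of the section $G$ is simply connected with an irreducible absolute root system, and $P$ is strictly proper. Let $\Pi$ be the set of simple roots, with the numbering and coordinates of~\cite{Bu}, and let $J\subseteq\Pi$ consist of those that are not roots of $L$. We say that $P$ has {\it rank one type} in the following cases:

\begin{itemize}
\item the root system is simply laced, and $J$ is an orbit of a group of diagram automorphisms;
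\item $B_n$, $n\ge2$, and $J=\{\alpha_1\}$;
\item $C_n$, $n\ge3$, and $J=\{\alpha_d\}$ with $d\ge2$;
\item $F_4$, and $J=\{\alpha_4\}$.
\end{itemize}
The list of Tits indices over local rings is the same as over fields~\cite{PS2}. Hence, if $G$ has isotropic rank $1$ over some local ring, then $P$ has rank one type.

Let $\fu^\pm$ be the Lie algebra of $U^\pm$, and put $H(S)=L(S)\cap E_P(S)$. The sum of the coroots of $U^+$ is a central cocharacter $\lambda$ of $L$. It defines a grading $\fu^+=\bigoplus_{j>0}\fu_j$ and a filtration of $U^+$ by subgroups $U_j$. The quotient $U_j/U_{j+1}$ is $L$-equivariantly the vector group of $\fu_j$, the projection onto it has a section as a map of pointed schemes, and commutators induce Lie brackets.

\begin{lem}\label{lem:lin}
Let $R=k$ be a field, let $G$ be not small, and let $P$ have rank one type. Assume that $P$ is not a Borel subgroup of $\SL_3$ over $\FF_2$. Then
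\begin{equation}\label{eq:lin}
\fu^\pm=[\fu^\pm,\fu^\pm]+\sum_{h\in H(k)}(h-1)\fu^\pm.
\end{equation}
\end{lem}
\begin{proof}
By symmetry we consider $\fu^+$. Let $\ell$ be an $H(k)$-invariant linear form on $\fu^+\otimes\bar k$ that vanishes on brackets. We show that $\ell=0$.

If $k$ is infinite, then $E_P(k)$ is Zariski dense in $G$. The $L$-components of its elements in the big cell lie in $H(k)$, so $H(k)$ is dense in $L$. Then $\ell$ is $\lambda$-invariant, hence zero.

Let $k$ be finite. Then $E_P(k)=G(k)$ by~\cite[12.4]{St} and~\cite[6.2]{BT}, so $H(k)=L(k)$. Write $\ell_\delta$ for the value of $\ell$ on the Chevalley basis vector of a root $\delta$.

Suppose that the root system is simply laced. For $\alpha\in J$, let $V_\alpha$ be the sum of the root spaces whose roots have coefficient $1$ at $\alpha$ and $0$ at the rest of $J$. The $V_\alpha$ generate $\fu^+\otimes\bar k$ as a Lie algebra, and each is a simple module with minuscule weights for the simply connected group $[L,L]$; see~\cite{ABS}. If $J\ne\Pi$, every $\alpha\in J$ has a neighbour outside $J$, because $J$ is an orbit. Thus $\dim V_\alpha>1$. By Steinberg's theorem, simple modules with restricted highest weight remain simple over the finite group $[L,L](k)$ \cite[13.3]{St}. Therefore $\ell$ vanishes on each $V_\alpha$. If $J=\Pi$, the type is $A_1$ with $|k|\ge4$, or $A_2$ with $|k|\ge3$. The value at $t\in k^*$ of the coroot of the highest root acts on the $V_\alpha$ by $t^2$ or $t$ respectively, and this scalar can be chosen different from $1$.

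In the other cases $G$ is split, and we have two rules for a root $\gamma$ of $U^+$.

(R1) If $\beta$ is a root of $P$ and the $\beta$-string through $\gamma$ is $\gamma,\gamma+\beta$, then $\ell_{\gamma+\beta}=0$.

(R2) If $\beta$ is a root of $L$ and the string is $\gamma,\gamma+\beta,\gamma+2\beta$, then $\ell_{\gamma+\beta}=\pm\ell_{\gamma+2\beta}$.

\noindent
They follow from invariance under $x_\beta(1)$ when $\beta$ is a root of $L$, and from vanishing on brackets otherwise.

In $B_n$ the roots of $U^+$ are $\eps_1$ and $\eps_1\pm\eps_j$. For $n\ge3$, (R1) handles the long roots, and then (R2) handles $\eps_1$. For $n=2$ we have $k\ne\FF_2$, and $(\eps_1-\eps_2)^\vee(t)$ with $t\ne1$ gives $\ell_{\eps_1}=0$; then (R2) handles the long roots.

In $C_n$, let $i\ne i'$ be indices $\le d$. Rule (R1) handles $\eps_i\pm\eps_j$ for $j>d$, with $\beta=\eps_i-\eps_{i'}$. It also handles $\eps_i+\eps_{i'}$, with $\beta=\eps_i-\eps_j$ for any $j\ne i,i'$. Then (R2) with $\gamma=2\eps_{i'}$ handles $2\eps_i$.

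In $F_4$, the roots $\eps_1$ and $\eps_1\pm\eps_j$ are treated as in $B_4$. The roots $\frac12(\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$ are handled by (R1) with $\beta=\pm\eps_2\pm\eps_3$.
\end{proof}

Finite algebras over LG-rings are LG-rings, and invertible modules over LG-rings are free~\cite{EG,GN}. We also need the following approximation property; compare~\cite{GN}.

\begin{lem}\label{lem:LG}
Let $A$ be an LG-ring, and let $V\subseteq\Aff^d_A$ be a quasi-compact open subscheme with a point over $A/M$ for every maximal ideal $M$. Then $V(A)\to V(A/\fa)$ is surjective for every ideal $\fa$.
\end{lem}
\begin{proof}
Let $F_1,\dots,F_r$ define the complement of $V$, and put $F(x,w)=\sum w_iF_i(x)$. Given a point of $V(A/\fa)$, choose a lift $x_0$ and a tuple $w_0$ such that $v_0=(x_0,w_0)$ satisfies $F(v_0)=1-b$ with $b\in\fa$. The polynomial $F(v_0+bv)$ has a non-zero value modulo every maximal ideal. So it has an invertible value.
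\end{proof}

\begin{lem}\label{lem:mixed}
Suppose that no fibre of $G$ is small. Let $I$ be an ideal generated by elements $f$ such that $\sigma_P$ is admissible over $R_f$. Assume one of the following:

{\rm(a)} $R/I$ is an LG-ring;

{\rm(b)} over $R/I$, the triple $(G,P^+,P^-)$ is obtained by base change from a triple over a field $k$ whose group $G_k$ is not small.

\noindent
Then $E_P(R)$ is perfect.
\end{lem}
\begin{proof}
Splitting $R$ into a finite product, we may assume that the types of $G$ and $P$ are constant. We may also assume that $P$ has rank one type, since otherwise \cite[Theorem 1]{LS} applies.

Let $\varphi$ be the projection of $E_P(R)$ onto its abelianization, written additively. Let $\fj$ be the largest ideal such that $\varphi$ vanishes on $U^\pm(\fj)$. We must show that $\fj=R$. By Lemma~\ref{lem:loc}(2), every element of $I$ is nilpotent modulo $\fj$.

Let $I_0$ be generated by finitely many of the given generators of $I$. Choose $l$ with $I_0^l\subseteq\fj$, take $n$ from Lemma~\ref{lem:key}, and put $R_0=R/I_0^n$. Then
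\begin{equation}\label{eq:inv}
\varphi|_{U^\pm(R)}\text{ factors through $U^\pm(R_0)$ and is invariant under }H(R_0).
\end{equation}
Indeed, lift $h\in H(R_0)$ to $g\in E_P(R)$. For $u\in U^\pm(R)$, write $gug^{-1}=u'e$ with $e\in E_P(I_0^l)$. Then $\varphi(u)=\varphi(u')$ and $u'\equiv huh^{-1}\bmod I_0^l$.

Any finite subset of $H(R/I)$ lifts to $H(R_0)$ if $I_0$ is large enough. To see this, lift its elements to $E_P(R)$ and choose $I_0$ so that the lifts lie in $L$ modulo $I_0$. They then lie in the big cell over $R_0$, and we take their $L$-components.

We treat separately the {\it unitary case}: $G$ has type $A_2$, $P$ is a Borel subgroup, and either (a) holds, or (b) holds with $G_k=\SL_3$.

\smallskip
{\it The general case.} Suppose that $\fj$ lies in a maximal ideal $M$; then $I\subseteq M$. We claim that~\eqref{eq:lin} holds over $R/M$ with $h$ ranging over a finite subset of $H(R/I)$. Under (b) this follows from Lemma~\ref{lem:lin} over $k$. Under (a) it suffices, by the same lemma, to lift any $h\in H(R/M)$ to $H(R/I)$. First lift $h$ to $g\in E_P(R/I)$. The open subscheme $\{x\mid\sigma^+(x)g\in U^-LU^+\}$ has a point over every residue field, since $G=U^+U^-LU^+$ there, and it contains $0$ over $R/M$. Lift this point by Lemma~\ref{lem:LG}. The $L$-component of $\sigma^+(x)g$ is the required lift.

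Now lift this finite set to elements $h_i\in H(R_0)$. By Nakayama's lemma, there is $s\notin M$ such that over $R_0$
$$
s\fu^\pm\subseteq[\fu^\pm,\fu^\pm]+\sum_i(h_i-1)\fu^\pm.
$$
Taking homogeneous components, we see that for any $e$ an element of $U_j(s^{2e+1}R_0)$ is a product of commutators in $U^+(s^eR_0)$, commutators $[h_i,u]$ with $u\in U_j(s^eR_0)$, and an element of $U_{j+1}(s^eR_0)$. By~\eqref{eq:inv} and descending induction on $j$, the map $\varphi$ vanishes on $U^+(s^N)$ for some $N$. The same holds for $U^-$. So a power of $s$ lies in $\fj$, a contradiction.

\smallskip
{\it The unitary case.} Let $K$ be the quadratic \'etale $R$-algebra defined by the Dynkin scheme of $G$, with conjugation $x\mapsto\bar x$. In the standard quasi-split group $\SU_3(K/R)$, the subgroups $U^\pm$ and $L$ consist of the matrices
$$
u^+(x,y)=\begin{pmatrix}1&x&y\\0&1&-\bar x\\0&0&1\end{pmatrix},\quad u^-(x,y)=u^+(x,y)^{\mathsf T},\quad t(\mu)=\operatorname{diag}(\mu,\bar\mu/\mu,1/\bar\mu),
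$$
where $y+\bar y+x\bar x=0$. Conjugation by $t(\mu)$ multiplies the two coordinates of $u^\pm$ by $(\mu^2/\bar\mu)^{\pm1}$ and $(\mu\bar\mu)^{\pm1}$. If $y$ is invertible, the Bruhat decomposition of $u^-(x,y)$ shows that $E_P$ contains the antidiagonal element with lower left entry $y$. Hence
\begin{equation}\label{eq:torus}
t(y_1/y_2)\in E_P\quad\text{if $y_1,y_2$ are invertible second coordinates of elements of $U^-$}.
\end{equation}

Our triple $(G,P^+,P^-)$ is a twist of the standard one by a torsor under the adjoint torus $\mathrm R_{K/R}\Gm$, that is, by an invertible $K$-module $\cN$. We keep the notation $u^\pm(x,y)$, now with $x\in\cN^{\pm1}$ and $y\in(\cN\otimes\bar\cN)^{\pm1}$. Identities can be checked locally on matrices. Under either (a) or (b), both $\cN$ and the invertible $R$-module $\{a\in K\mid\bar a=-a\}$ are free modulo $I$. Choose $s\in1+I$ such that they are free over $R_s$. Choose also $\eta\in K$ with $\eta+\bar\eta=1$, and put $\nu=\eta\bar\eta$.

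Every $x$ occurs as a first coordinate, with $y=-\eta x\bar x$. The commutators $u^\pm(0,x'\bar x-x\bar x')$ generate all $u^\pm(0,a)$, since $K$ is \'etale. Thus $\varphi(u^\pm(x,y))=\varphi^\pm(x)$ for additive maps $\varphi^\pm$, and $\fj$ consists of the $r$ with $\varphi^+(r\cN)=\varphi^-(r\cN^{-1})=0$.

{\it Step 1: we may assume that $\nu^N\in\fj$ for some $N$.} Under (b), take $\eta$ lifting the idempotent $(1,0)$ of $K/IK$, so that $\nu\in I$.

Under (a), let $u\in R$ be invertible modulo $I$, and take $I_0$ so large that $u$ and $s$ are invertible in $R_0$. Over $R_0$ there is a unit $a$ of $K$ with $\bar a=-a$. Applying~\eqref{eq:torus} to $ua$ and $a$ gives $t(u)\in H(R_0)$, and~\eqref{eq:inv} gives $u-1\in\fj$. In particular, $I\subseteq\fj$. By Lemma~\ref{lem:LG}, units of quotients of $R/I$ lift to $R/I$. So no quotient of $R/\fj$ has a unit other than $1$. Hence the residue field at every maximal ideal over $\fj$ is $\FF_2$. There $K$ splits, because no fibre is small, and so $\nu$ vanishes. Thus $1+\nu$ is a unit modulo $\fj$, and $\nu\in\fj$.

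{\it Step 2: two approximate relations.} Take $\xi\in\eta^N\cN^{-1}$ and $a_0\in\cN\otimes\bar\cN$ with $\bar a_0=-a_0$. Put
$$
x_i=\eta^{6-3i}\bar\eta^{3i}\xi\quad(i=0,1,2),\qquad y=-\eta\nu^6\xi\bar\xi.
$$
All three elements $u^-(x_i,y)$ are defined, and $y\equiv0\bmod\fj$. There is $r\in1+\fj$ such that, for $a=rsa_0$, the element $\Delta=1+ay\in K$ is invertible modulo $I$. Under (b), take $r=1$. Under (a), apply Lemma~\ref{lem:LG} to the open subscheme of the $r$-line where $\Delta\bar\Delta$ is invertible; it contains $0$ over $R/I$ and $1$ over $R/\fj$.

Fix $I_0$ such that $\Delta$ is invertible modulo $I_0$, and $l$ with $I_0^l\subseteq\fj$. Put $q=s\nu$. Since $\Delta\equiv1\bmod q$, for any $b\ge l$ there is $\eps\in R$ with
$$
\eps\Delta\bar\Delta\equiv1\bmod(qI_0)^b.
$$
Define
$$
w_i=u^-(\eps\bar\Delta x_i,\ \eps^2\Delta\bar\Delta^2y)^{-1}\cdot u^+(0,a)\,u^-(x_i,y)\cdot u^+(-\eps\bar\Delta a\bar x_i,\ \eps^2\Delta\bar\Delta^2a)^{-1}.
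$$
The outer factors belong to $U^\mp(R)$, because $\bar\Delta y+\Delta\bar y=-x_i\bar x_i$ and $\bar\Delta-\Delta=ax_i\bar x_i$. Wherever $\Delta$ is invertible, we have the Gauss decomposition
$$
u^+(0,a)\,u^-(x_i,y)=u^-(x_i/\Delta,\,y/\Delta)\ t(\Delta)\ u^+(-a\bar x_i/\Delta,\,a/\Delta).
$$
Thus $w_i\equiv t(\Delta)$ modulo $(qI_0)^b$, and the elements
$$
c=w_0w_1^{-1},\qquad c'=w_1w_2^{-1}
$$
lie in $E_P(R)\cap G((qI_0)^b)$. As $\eps\equiv\Delta\equiv1\bmod\fj$, we have $\varphi(w_i)=\varphi^+(a\bar x_i)$.

By~\eqref{eq:torus}, applied to $u^-(1,-\eta)$ and $u^-(1,-\bar\eta)$, the element $\theta=t(\eta/\bar\eta)$ lies in $E_P(R_q)$. It multiplies the first coordinate of $u^\pm$ by $(\eta/\bar\eta)^{\pm3}$ and fixes the second. Hence $\theta w_i\theta^{-1}=w_{i+1}$ for $i=0,1$, and $c'c^{-1}=[\theta,c]$ over $R_q$.

{\it Step 3: for suitable $b$ and $\eps$, one has $c'c^{-1}\in E_P(I_0^l)$.} All the data chosen before $b$ descend to a finitely generated subring of $R$. So do the invertibility of $\Delta$ modulo $I_0$ and the admissibility of $\sigma_P$ after inverting each generator of $I_0$. We shall choose $\eps$ in this subring. For this step we may therefore assume that $R$ is noetherian.

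Apply Lemma~\ref{lem:key}(2) to the ideal $YI_0$ of $R[Y]$ and the exponent $l$, obtaining an exponent $m$. Let $g_i$ generate the augmentation ideal of $R[G]$, and let $b_j$ generate $I_0^m$. Let $g$ be the tautological point of $G$ over
$$
B_1=R[G][Y,W_{ij}]\Big/\Bigl(g_i-Y^m\sum_jb_jW_{ij}\Bigr).
$$
Over $(B_1)_q$, the commutator $[\theta,g]$ is a product of elements $\sigma_P(q^{-e}Yp)^{\pm1}$, for a fixed $e$ and tuples $p$ in $I_0^lB_1$. Choose $e'\ge1$ such that $q^{e'}R$ injects into $R_q$, and take $b=m(e+e')$. We can then specialize $Y$ to $q^{e+e'}$ and $g$ to $c$. So $c'c^{-1}$ agrees over $R_q$ with an element of $E_P(q^{e'}I_0^l)$. Both lie in $G(q^{e'}R)$, hence they are equal.

{\it Step 4.} By Step 3, $\varphi(c)=\varphi(c')$, that is, $\varphi^+(a(\bar x_0-2\bar x_1+\bar x_2))=0$. Now
$$
x_0-2x_1+x_2=(\eta^3-\bar\eta^3)^2\xi=(1-4\nu)(1-\nu)^2\xi.
$$
Since $r\equiv1\bmod\fj$, we obtain
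$$
\varphi^+\bigl(s(1-4\nu)(1-\nu)^2a_0\bar\xi\bigr)=0
$$
for all $a_0$ and $\xi$ as above. The scalar factor is invertible modulo $\fj$, and the products $a_0\bar\xi$ generate $\bar\eta^N\cN$ additively. So $\varphi^+$ vanishes on $\bar\eta^N\cN$. Exchanging $\eta$ and $\bar\eta$, we see that it vanishes on $\eta^N\cN$ too. As $\eta+\bar\eta=1$, we get $\varphi^+=0$. Exchanging $P^+$ and $P^-$ gives $\varphi^-=0$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main}--\ref{th:sharp}}\label{sec:proofs}

We begin by comparing the patched family with the unipotent radicals.

\begin{lem}\label{lem:equal}
Let $G$ satisfy~\eqref{F}, let $\sigma$ be as in Lemma~\ref{lem:exist}, and let $P$ be a strictly proper parabolic subgroup of $G$. Suppose that either $E_P(S)$ is perfect for all $R$-algebras $S$, or $G$ is simply connected with an irreducible root system. Then $\sigma_P\sim\sigma$. In particular, $\sigma_P$ is admissible.
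\end{lem}
\begin{proof}
Let $\cC$ be the class of algebras over which $\sigma_P\sim\sigma$. It satisfies (a) and (b) of Lemma~\ref{lem:ind}. Let $(A,A',f)$ be as in (c). Lemma~\ref{lem:compare}, applied in both directions, shows that $\sigma\preceq\sigma_P$ over $A$ and that $D_P(S)\le E_\sigma(S)$ for all $A$-algebras $S$. If all these groups $E_P(S)$ are perfect, then $\sigma_P\in E_\sigma(A[X])$, and $\sigma_P\preceq\sigma$ by Lemma~\ref{lem:cont}.

It remains to prove this perfectness under the second assumption, in the two cases required by Lemma~\ref{lem:ind}. If $A'=A_h$, then by Lemma~\ref{lem:loc}(2) the group $D_P(S)$ contains $E_P(f^n)$ and $E_P(h^n)$ for some $n$, and these generate $E_P(S)$. If $A$ is local with maximal ideal $M$, and $A_h\in\cC$ for all $h\in M$, apply Lemma~\ref{lem:mixed}(b) to the ring $S$, the ideal $MS$ and the field $A/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
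Suppose that the fibre over a residue field $k$ is small. Since $k$ is finite, $R\to k$ is surjective, and so is $E_P(R)\to E_P(k)$. The latter group maps onto the quotient by the centre of one of $\SL_2(\FF_2)$, $\SL_2(\FF_3)$, $\SU_3(\FF_2)$, $\Sp_4(\FF_2)$, $G_2(\FF_2)$. The first three quotients are non-trivial solvable groups, and the last two have subgroups of index $2$. So $E_P(R)$ is not perfect.

Suppose that no fibre is small. The simply connected group associated with $G$ is $\mathrm R_{R_1/R}(G_1)$, where $R_1$ is finite \'etale over $R$ and the fibres of $G_1$ have irreducible root systems~\cite[Exp.~XXIV, 5.10]{SGA}. The subgroup $P$ corresponds to a strictly proper $P_1\le G_1$, and $E_{P_1}(R_1)$ maps onto $E_P(R)$. The ring $R_1/IR_1$ is an LG-ring. Up to isogeny, the simple factors of the fibres of $G$ are the Weil restrictions of the fibres of $G_1$. So $G_1$ inherits the assumptions on the fibres.

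After splitting $R_1$ into a finite product, we may thus assume that $G$ is simply connected with an irreducible root system. For every $f\in I$, the group $G_{R_f}$ satisfies~\eqref{F}, so $\sigma_P$ is admissible over $R_f$ by Lemma~\ref{lem:equal}. Now Lemma~\ref{lem:mixed}(a) shows that $E_P(R)$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:E}]
Take $\sigma$ from Lemma~\ref{lem:exist}. Properties (2) and (3) follow from admissibility. If $P$ is a strictly proper parabolic subgroup of $G_S$, then $E_P$ is perfect on all $S$-algebras by Theorem~\ref{th:main}. Lemma~\ref{lem:equal}, applied over $S$, gives (1).

Let $\tau$ be a family such that $E_\tau$ satisfies (1) and (2). Apply Lemma~\ref{lem:ind} to the class of algebras over which $\tau\preceq\sigma$. It contains the henselizations, by (1) and Lemma~\ref{lem:cont}. In the situation of (c), we have $\tau*\sigma\sim\sigma$ over $A_f$ and $A'$. Lemma~\ref{lem:compare} gives
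$$
\tau\in D_\tau(A[X])\le D_{\tau*\sigma}(A[X])\le E_\sigma(A[X]),
$$
so $\tau\preceq\sigma$ over $A$ by Lemma~\ref{lem:cont}. Hence $\tau\preceq\sigma$ over $R$, and $E_\tau\le E$.
\end{proof}

\begin{rem}
Suppose, in addition, that $f_1,\dots,f_r$ generate the unit ideal and that $G$ has a strictly proper parabolic subgroup $P_i$ over each $R_{f_i}$. Let $\tau_i$ be a family over $R$ lifting $\sigma_{P_i}(f_i^kX)$. Then $\tau_i\sim\sigma$ over $R_{f_i}$. After a further dilation of $\tau_i$, Lemma~\ref{lem:loc}(1) gives $E_\sigma(f_i^N)\le E_{\tau_i}(S)\le E(S)$ for some $N$. Write $x=\sum f_i^{mN}x_i$ and apply Lemma~\ref{lem:cont} to the partial sums. This shows that $\sigma(x)$ lies in the group generated by the $E_\sigma(f_i^N)$. So $E(S)$ is generated by the values of the $\tau_i$, that is, by sufficiently dilated local root elements. This is how the group of~\cite{V} is generated when the local rank is $\ge2$.
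\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Condition~\eqref{F} passes to every $G'$ as in the statement, so it is sufficient by Theorem~\ref{th:main}. If the fibre over $k$ is small, take $S=k$. It remains to treat a fibre of isotropic rank $1$, and we may assume that $R=k$ is a field. We use a ping-pong argument in the spirit of Nagao's theorem~\cite{Nag}.

Let $A=k[a,b,c,d]/(ad-bc-1)$, with $\Gm$ acting with weight $1$ on $a,b$ and weight $-1$ on $c,d$. Let $S$ be the ring of invariants. Then $\Spec A\to\Spec S$ is a Zariski locally trivial $\Gm$-torsor over a smooth affine surface. Let $\Gm$ act on $G$ by conjugation through a cocharacter $\lambda$ defining $P^\pm$, and let $(G',P')$ be the twist of $(G_S,P_S)$ by this torsor. The $S$-points of the twisted unipotent radicals form the non-trivial nilpotent groups
$$
\Gamma^\pm=\{\text{equivariant morphisms }\Spec A\to U^\pm\}\le U^\pm(A).
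$$
The groups $U^\pm$ are products over the $k$-simple factors of the adjoint group. So $E_{P'}(S)$ maps onto the corresponding group for each factor, and we may assume that $G$ is $k$-simple of rank $1$. We show that then $E_{P'}(S)$ is the free product $\Gamma^+*\Gamma^-$, which is not perfect.

Let $F$ be the fraction field of $A$. Let $O\subset F$ be the local ring of the divisor at infinity of the smooth projective quadric $ad-bc=e^2$. Then $A\cap O=k$. The residue field $\kappa$ of $O$ is purely transcendental over $k$, so $G_\kappa$ has rank $1$. An element of $\Gamma^\pm\cap U^\pm(O)$ is constant and fixed by $\lambda$, hence trivial.

Let $\mathcal X$ be the projective variety of parabolic subgroups of the type of $P$; it contains both $P^+$ and $P^-$. Let $\Omega^\pm\subset\mathcal X(F)=\mathcal X(O)$ consist of the points that specialize to $P^\pm$. By the Bruhat decomposition, $\mathcal X(\kappa)$ is the disjoint union of $\{P^+\}$ and the open cell $U^+(\kappa)\cdot P^-$. Therefore the complement of $\Omega^+$ is $U^+(O)\cdot P^-$. Since $U^+(F)$ acts freely on the open cell, every non-trivial element of $\Gamma^+$ maps this complement into $\Omega^+$. The same holds with the signs reversed. The sets $\Omega^\pm$ are disjoint, and some point lies in neither. Any non-empty reduced word in $\Gamma^+$ and $\Gamma^-$ moves that point into $\Omega^+\cup\Omega^-$, and so is non-trivial.
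\end{proof}

\begin{rem}
It is not enough to impose~\eqref{F} on the closed fibres. Carry out the last construction over $\ZZ[1/2]$ for $G=\SL_2(\mathbb H)$, where $\mathbb H$ is the Hamilton quaternion algebra. The groups $\Gamma^\pm$ embed into those for $k=\mathbb Q$, so $E_{P'}(S)$ is again their free product. But all residue fields at maximal ideals of $S$ are finite, so every closed fibre of $G'$ is $\SL_4$.
\end{rem}

\end{document}
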